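\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\db}{\partial_{\overline z}}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathscr O}
\newcommand{\HH}{\mathscr H}
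\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Small eigenvalues of the Dirichlet-Pauli operator]{On the exponentially small eigenvalues\\ of the Dirichlet-Pauli operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 81Q20, 30H10, 35R35}
\keywords{Pauli operator, Hardy spaces, obstacle problem, semiclassical analysis}

\begin{abstract}
We study the semiclassical Pauli operator on a bounded planar domain with Dirichlet conditions. We prove the asymptotic formula for the first eigenvalues conjectured by Barbaroux, Le Treust, Raymond and Stockmeyer. It holds on every bounded simply connected domain and, for smooth data, it is the first term of a complete expansion. We then remove the generic conditions, allow holes, and let the index grow. For a non-negative field on a $\mathscr C^2$ domain, every exponentially small eigenvalue is equivalent to the corresponding eigenvalue of a problem in a Hardy space, whose weight comes from an obstacle problem. For fields of arbitrary sign we find the exact exponential rates.
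\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article deals with the Dirichlet realization of the Pauli operator
\[\mathscr P_h=[\sigma\cdot(-ih\nabla-A)]^2\]
on a bounded domain $\Omega\subset\RR^2\simeq\CC$, in the limit $h\to0$. Let $B=\partial_1A_2-\partial_2A_1$ be the magnetic field, and let $\phi$ be the solution of $\Delta\phi=B$ vanishing on $\partial\Omega$. Suppose that $\Omega$ is $\mathscr C^2$ and simply connected, that $B$ is smooth and positive, and that $\phi$ has a unique, non-degenerate minimum. Barbaroux, Le Treust, Raymond and Stockmeyer proved in \cite[Theorem 1.3]{BLRS} that, for fixed $k$, the $k$-th eigenvalue satisfies
\begin{equation}\label{eq.BLRS}
\theta_0C_{\sup}(k)+o(1)\leq h^{k-1}e^{-2\phi_{\min}/h}\lambda_k(h)\leq C_{\sup}(k)+o(1)\,,
\end{equation}
with a constant $\theta_0\in(0,1]$. Their constant equals $1$ in special situations, such as the radial one. They conjectured that the upper bound is always sharp \cite[Remark 1.10]{BLRS}.

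Here is an informal account of what we prove. The conjecture is true, and it requires no regularity of $\partial\Omega$. When $\partial\Omega$ is smooth, the middle term of \eqref{eq.BLRS} has an expansion to all orders in $h$.

The conjecture is the simplest case of a law that governs the whole exponentially small spectrum. If $B\geq0$ and $\partial\Omega$ is $\mathscr C^2$, then
\[\lambda_k(h)=(1+o(1))\inf_{\dim V=k}\ \sup_{f\in V\setminus\{0\}}\frac{2h\int_{\partial\Omega}|f|^2w\dd s}{\int_\Omega|f|^2e^{-2\phi/h}\dd x}\,,\]
uniformly for $k\leq\frac{1-\eps}{2\pi h}\int_\Omega B$. Here $V$ runs over spaces of holomorphic functions, and an Aharonov-Bohm factor must be inserted if $\Omega$ has holes. Nothing is assumed about the minima of $\phi$. The weight $w$ depends on $hk$ through an obstacle problem. It can be replaced by the weight $\dn\phi$ of \cite{BLRS} exactly when $hk\to0$.

\subsection{Setting}
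Throughout, $\Omega$ is bounded, open and connected, $B\in L^\infty(\Omega;\RR)$, and
\[\Phi_+:=\frac1{2\pi}\int_\Omega B_+\dd x>0\,.\]

\begin{assumption}
We are in at least one of the following two cases.
\begin{enumerate}[\rm (I)]
\item $\Omega$ is simply connected, with arbitrary boundary, and $B\geq0$.
\item $\Omega$ is of class $\mathscr C^2$. It may have holes, and $B$ may change sign.
\end{enumerate}
\end{assumption}

Let $\phi\in H^1_0(\Omega)$ solve $\Delta\phi=B$. In both cases every boundary point is regular for the Dirichlet problem, so $\phi$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. We write $\phi_{\min}=\min\phi$.

\begin{definition}\label{def.gauge}
In case (I), we take $A=\nabla\phi^\perp=(-\partial_2\phi,\partial_1\phi)$ and $\eta_h=0$. In case (II), $A$ is any continuous vector field on $\overline\Omega$ whose curl is $B$. We then pick a point $a_j$ inside each hole, denote by $2\pi\gamma_j$ the circulation of $A-\nabla\phi^\perp$ around this hole, and let
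\[\eta_h(z)=\sum_j\{\gamma_j/h\}\ln|z-a_j|\,,\]
where $\{\cdot\}$ is the fractional part. In both cases, $\phi_h=\phi+h\eta_h$.
\end{definition}
The functions $\eta_h$ are harmonic and form a bounded family in $\mathscr C^1(\overline\Omega)$.

\begin{notation}
For a real function $\psi$ and $U\subset\Omega$, we let
\[\|v\|^2_{\psi,U}=\int_U|v|^2e^{-2\psi/h}\dd x\,,\qquad\E_\psi(v)=4h^2\int_\Omega|\db v|^2e^{-2\psi/h}\dd x\,.\]
We drop the index $\psi$ when $\psi=\phi_h$, and the index $U$ when $U=\Omega$. The unit disk and circle are $\DD$ and $\TT$, and $\mathbf n$ is the outward normal. The letters $c,C$ denote positive constants independent of $h$ and $k$. Limits $h\to0$ may be taken along any sequence.
\end{notation}

\subsection{The operator}
The Pauli operator is the direct sum of the Dirichlet realizations of
\[\mathscr L_h^\pm=|-ih\nabla-A|^2\pm hB\,,\]
defined by closing the quadratic forms from $\mathscr C_0^\infty(\Omega)$. We denote by $\lambda_1(h)\leq\lambda_2(h)\leq\dots$ the eigenvalues of $\mathscr L_h^-$, repeated according to multiplicity.

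If $B\geq0$, the diamagnetic inequality gives $\mathscr L_h^+\geq ch^2$, so the exponentially small eigenvalues of $\mathscr P_h$ are those of $\mathscr L_h^-$. In general, results on $\mathscr L_h^+$ follow by changing $A$ into $-A$.

\subsection{Results and earlier work}
\subsubsection{Main theorems}

\begin{notation}\label{not.I}
In case (I), let $F:\DD\to\Omega$ be biholomorphic and let $\check B=|F'|^2B\circ F$. For $\zeta\in\TT$, we set
\[\check w(\zeta)=\frac1{2\pi}\int_\DD\frac{1-|y|^2}{|\zeta-y|^2}\check B(y)\dd y\,.\]
This function is integrable and bounded below by a positive constant. Let $O$ be the outer function with $|O|^2=\check w$ on $\TT$ and $O(0)>0$. Let $\HH$ be the Hilbert space of those $f$ for which $O\cdot(f\circ F)$ belongs to the Hardy space $\HH^2(\DD)$, with the norm
\begin{equation}\label{eq.N}
N(f)^2=\int_\TT|f\circ F|^2\check w\dd s=\int_\Omega M_fB\dd x\,.
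\end{equation}
Here $M_f$ is the least harmonic majorant of $|f|^2$, that is, $M_f\circ F$ is the Poisson integral of $|f\circ F|^2$. The second equality is Fubini's theorem. When $\Omega$ is $\mathscr C^2$, we have $\check w=|F'|(\dn\phi)\circ F$ and $N(f)^2=\int_{\partial\Omega}|f|^2\dn\phi\dd s$.
\end{notation}

\begin{theorem}\label{theo.first}
In case {\rm(I)}, assume that $\phi$ attains its minimum at a single point $z_{\min}$. Choose $F$ with $F(0)=z_{\min}$, and let
\[\rho=|F'(0)|\,,\qquad\mathcal G=\exp\Big(\frac1{2\pi}\int_\TT\ln\check w\dd s\Big)\,.\]
Let $k\in\NN^*$ be fixed.
\begin{enumerate}[\rm (i)]
\item We have
\[\lambda_k(h)=\frac{4\pi h\,\mathcal G\rho^{2k-2}}{p_{k-1}(h)}(1+o(1))\,,\]
where $p_j(h)$ is the minimum of $\int_\Omega|P|^2e^{-2\phi/h}\dd x$ over the monic polynomials $P\in\CC[z]$ of degree $j$.
\item If $\phi$ is $\mathscr C^2$ near $z_{\min}$ and its Hessian $\mathsf H$ at $z_{\min}$ is positive definite, then
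\begin{gather*}
\lambda_k(h)=C_kh^{1-k}e^{2\phi_{\min}/h}(1+o(1))\,,\\
C_k=\frac{4\mathcal G\sqrt{\det\mathsf H}}{(k-1)!}\Big(\frac{2\rho^2\det\mathsf H}{\operatorname{tr}\mathsf H}\Big)^{k-1}\,.
\end{gather*}
In the setting of \eqref{eq.BLRS}, $C_k=C_{\sup}(k)$.
\item If moreover $\partial\Omega$ is $\mathscr C^\infty$ and $B\in\mathscr C^\infty(\overline\Omega)$, there are real numbers $c_{k,j}$ such that, for every $J$,
\[\lambda_k(h)=C_kh^{1-k}e^{2\phi_{\min}/h}\Big(1+\sum_{j=1}^Jc_{k,j}h^j+\OO(h^{J+1})\Big)\,.\]
\end{enumerate}
\end{theorem}

To reach indices of order $1/h$, we need a family of weights.

\begin{notation}\label{not.II}
In case (II), let $\HH^2(\Omega)$ be the Hardy space of $\Omega$. For a positive continuous function $w$ on $\partial\Omega$, we set
\begin{gather*}
N_w(f)^2=\int_{\partial\Omega}|f|^2e^{-2\eta_h}w\dd s\,,\\
\Lambda_k(h,w)=\inf_{\substack{V\subset\HH^2(\Omega)\\\dim V=k}}\ \sup_{f\in V\setminus\{0\}}\frac{2hN_w(f)^2}{\|f\|^2}\,.
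\end{gather*}
For $t\in(0,+\infty]$, let $u_t$ be the minimizer of
\begin{equation}\label{eq.obstacle}
\int_\Omega\Big(\frac12|\nabla u|^2-Bu\Big)\dd x\quad\text{on}\quad\{u\in H^1_0(\Omega;\RR):0\leq u\leq t\}\,,
\end{equation}
and let
\[w_t=-\dn u_t\,,\qquad\Phi(t)=\frac1{2\pi}\int_{\{u_t=t\}}B\dd x\,,\qquad S=\max u_\infty\,.\]
We call $u\in H^1_0(\Omega;\RR)$ \emph{admissible} if $\Delta u\in L^\infty(\Omega)$, $u>0$ in $\Omega$, and $\dn u<0$ on $\partial\Omega$.
\end{notation}

By Lemma \ref{lem.obstacle}, $\Phi$ is a decreasing homeomorphism from $(0,S]$ onto $[0,\Phi_+)$. If $B\geq0$, all the $u_t$ are admissible. If $\phi\leq0$, then $S=-\phi_{\min}$, $u_S=-\phi$ and $w_S=\dn\phi$. We also write $S=-\phi_{\min}$ in case (I).

\begin{theorem}\label{theo.all}
In case {\rm(II)}, let $k=k(h)\in\NN^*$ satisfy $hk\to\tau\in[0,\Phi_+)$, and let $t=\Phi^{-1}(\tau)\in(0,S]$.
\begin{enumerate}[\rm (i)]
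\item We have $h\ln\lambda_k(h)\to-2t$. In particular, $h\ln\lambda_1(h)\to-2S$.
\item If $u_t$ is admissible, then $\lambda_k(h)=\Lambda_k(h,w_t)(1+o(1))$.
\item If $B\geq0$, then, for every $\tau_0\in(0,\Phi_+)$,
\[\lim_{h\to0}\ \sup_{1\leq k\leq\tau_0/h}\bigg|\frac{\lambda_k(h)}{\Lambda_k(h,w_{\Phi^{-1}(hk)})}-1\bigg|=0\,.\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $\liminf hk\geq\Phi_+$, then (i) and the monotonicity in $k$ give $\liminf h\ln\lambda_k(h)\geq0$. Thus, for any $c>0$, (iii) covers all the eigenvalues below $e^{-c/h}$.
\end{remark}

\begin{remark}
Suppose that $B\geq0$. Then $w_t$ is obtained by sweeping onto $\partial\Omega$ the part of the field that lies outside $\{u_t=t\}$. If $\tau>0$, Hopf's lemma applied to $\phi+u_t$ gives $w_t<\dn\phi$ on $\partial\Omega$, whence
\[\limsup_{h\to0}\lambda_k(h)/\Lambda_k(h,\dn\phi)<1\,.\]
The range $k=o(1/h)$ is therefore optimal for the weight $\dn\phi$.
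\end{remark}

The last theorem describes this range for an arbitrary set of minima.

\begin{theorem}\label{theo.wells}
Assume that we are in case {\rm(I)}, or in case {\rm(II)} with $-\phi$ admissible. In the latter case, let $\HH=\HH^2(\Omega)$ and $N=N_{\dn\phi}$.
\begin{enumerate}[\rm (i)]
\item Let $K\subset\Omega$ be a compact neighborhood of $\{\phi=\phi_{\min}\}$. If $hk\to0$, then $\lambda_k(h)=\Lambda_k^K(h)(1+o(1))$, where
\[\Lambda_k^K(h)=\inf_{\substack{V\subset\HH\\\dim V=k}}\ \sup_{f\in V\setminus\{0\}}\frac{2hN(f)^2}{\|f\|_K^2}\,.\]
\item Suppose that $\{\phi=\phi_{\min}\}=\{z_1,\dots,z_n\}$. If $n\geq2$, suppose also that $\phi$ is $\mathscr C^2$ near each $z_i$, with positive definite Hessian $\mathsf H_i$ at $z_i$. Fix $j\in\NN$ and a small $r>0$. Let $p_{i,j}(h)$ be the minimum of $\|P\|^2_{D(z_i,r)}$ over the monic polynomials of degree $j$. For $\xi\in\CC^n$, let $\mathcal N_j(\xi)$ be the minimum of $N(f)^2$ over the $f\in\HH$ such that
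\[f(z)=\xi_i(z-z_i)^j+\OO(|z-z_i|^{j+1})\quad\text{near each }z_i\,.\]
Then
\[\lambda_{jn+\ell}(h)=2h\,m_\ell(h)(1+o(1))\,,\qquad1\leq\ell\leq n\,,\]
where $m_1(h)\leq\dots\leq m_n(h)$ are the eigenvalues of the Hermitian form $\mathcal N_j$ with respect to $\sum_ip_{i,j}(h)|\xi_i|^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
For non-degenerate minima, $p_{i,j}(h)$ is given by \eqref{eq.pij}. The eigenvalues then come in groups of $n$, of order $h^{-j}e^{2\phi_{\min}/h}$. If there are holes, the prefactors depend on $h$ through the numbers $\{\gamma_i/h\}$.

Symmetric wells do not produce nearly equal eigenvalues. Suppose in case (I) that $\Omega=-\Omega$, that $B$ is even, and that $\phi$ has exactly two global minima $\pm z_1$, both non-degenerate. Take $F(0)=0$ and $a=|F^{-1}(z_1)|^2$. Then $F$ is odd and $O$ is even. By the formula for the Szeg\H o kernel of $\DD$, the inverse of the matrix of $\mathcal N_0$ is proportional to the matrix with diagonal entries $(1-a)^{-1}$ and off-diagonal entries $(1+a)^{-1}$. Hence $\lambda_1(h)/\lambda_2(h)\to a<1$.
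\end{remark}

\begin{remark}
Two questions are not settled here. When $u_t$ is not admissible, which can only happen if $B$ changes sign, we obtain the exponential rate but not the prefactor. When $\tau>0$, we do not evaluate $\Lambda_k(h,w_t)$ in closed form.
\end{remark}

\subsubsection{Comparison with the literature}
\begin{enumerate}[\rm i.]
\item For $B>0$, the limit $h\ln\lambda_1(h)\to2\phi_{\min}$ is due to Helffer and Sundqvist \cite{HP17,HP17b}, after the lower bounds of \cite{EKP}. The closest result to ours is \eqref{eq.BLRS}. To our knowledge, the exact prefactor was known only in rotationally symmetric situations (see \cite{HP17,BLRS,BW} for the disk and \cite{LB} for the annulus), and when $\check w$ is constant for some choice of $F$ \cite[Remark 1.10]{BLRS}. The use of the Hardy and Segal-Bargmann norms, and the exponential profile of our cutoff functions, come from \cite{BLRS}.
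\item For the Dirac operator with infinite mass boundary condition, the first positive eigenvalues are reduced to an unweighted Hardy space in \cite{BLRS2,LRR}. Our definition of $\Lambda_k$ is modeled on that reduction. The Gaussian constant in \eqref{eq.pij}, and the unweighted analogue of \eqref{eq.szego}, are computed in \cite{LRR}. Formula \eqref{eq.szego} itself is Szeg\H o's extremal property of outer functions, and norms of the form \eqref{eq.N} are studied in \cite{PS}.
\item Fields that change sign are considered by Helffer, Kova\v r\'ik and Sundqvist \cite{HKS}. They determine the rate of the ground state energy in several cases, including $\phi<0$. They point to a free boundary condition and leave the general case open. Theorem \ref{theo.all}(i) answers this question for $\mathscr C^2$ domains.
\item On a compact Riemann surface, Hitrik, Sj\"ostrand and Vogel \cite{HSV} count the exponentially small singular values of $\overline\partial$ by means of a double obstacle problem. Theorem \ref{theo.all}(i) is a Dirichlet counterpart of their Weyl law, and we owe to them the idea of using \eqref{eq.obstacle} at the exponential scale. Their law does not concern prefactors.
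\item The method of Section \ref{sec.CR}, which tests the Laplacian of $|g|^2e^\kappa$ against a superharmonic function, is taken from Berndtsson's work on weighted estimates for $\overline\partial$ \cite{Be}. Our contribution there is the choice of the test function, which gives the sharp boundary constant.
\end{enumerate}

\subsection{The ideas behind the proofs}
The eigenvalues are the min-max values of $\E(v)/\|v\|^2$ on $H^1_0(\Omega)$. We want to pass from $v\in H^1_0(\Omega)$ to a holomorphic function $f$, and back, while turning $\E(v)$ into $2hN_{w_t}(f)^2$.

At the energy $e^{-2t/h}$, the right weight is $\psi=\phi_h+u_t$. If $u_t$ is admissible, $\psi$ is subharmonic in $\Omega$ and harmonic outside $\{u_t=t\}$. For holomorphic $f$ and $g$, this has two consequences:
\begin{itemize}
\item $|f|^2e^{-2\psi/h}$ is subharmonic outside $\{u_t=t\}$;
\item $|g|^2e^{2\psi/h}$ is subharmonic in $\Omega$.
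\end{itemize}
The integral of a subharmonic function over a thin boundary layer is controlled by its boundary values, with a sharp constant, however fast it oscillates. This is why the estimates are uniform in $k$.

The first property bounds the energy of $f(1-e^{-2u_t/h})$ and gives the upper bounds (Section \ref{sec.upper}). The second one leads to an inequality whose dual form attaches a holomorphic function to each $v\in H^1_0(\Omega)$ (Section \ref{sec.CR}). This replaces the Fourier decomposition responsible for $\theta_0$ in \cite{BLRS}, and gives the lower bounds (Section \ref{sec.lower}). In both directions we move $t$ slightly to make the remainders negligible. We therefore determine the exponential rate first (Section \ref{sec.rate}). Fixed indices are treated in Section \ref{sec.first}.

\section{Changes of gauge and of weight}

For $\psi\in\mathscr C(\overline\Omega;\RR)$, we let
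\[\lambda_k[\psi]=\inf_{\substack{V\subset H^1_0(\Omega)\\\dim V=k}}\ \sup_{v\in V\setminus\{0\}}\frac{\E_\psi(v)}{\|v\|_\psi^2}\,.\]
Since $\|2\db v\|_{L^2}=\|\nabla v\|_{L^2}$ on $H^1_0(\Omega)$, the form $\E_\psi$ is closed on this space and has discrete spectrum.

\begin{lemma}\label{lem.weight}
The following properties hold.
\begin{enumerate}[\rm (a)]
\item $\lambda_k(h)=\lambda_k[\phi_h]$.
\item $\lambda_k[\psi]\geq e^{-2\operatorname{osc}(\psi-\tilde\psi)/h}\lambda_k[\tilde\psi]$, where $\operatorname{osc}=\max-\min$.
\item If $\Delta\psi$ is bounded and non-positive, then $\lambda_1[\psi]\geq ch^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta\psi$ be bounded and let $v\in H^1(\Omega)$ have compact support. An integration by parts gives, as in \cite[Section 2]{BLRS},
\begin{equation}\label{eq.gauge}
\E_\psi(v)=\int_\Omega\Big(\big|(-ih\nabla-\nabla\psi^\perp)(e^{-\psi/h}v)\big|^2-h\Delta\psi\,|e^{-\psi/h}v|^2\Big)\dd x\,.
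\end{equation}
The field $(A-\nabla\phi_h^\perp)/h$ is curl free and its circulations lie in $2\pi\mathbb Z$. It is thus removed by a change of gauge, and (a) follows. To get (b), compare the weights in the numerator and in the denominator. Finally, (c) follows from \eqref{eq.gauge} and the diamagnetic and Poincar\'e inequalities.
\end{proof}

\section{The exponential rate}\label{sec.rate}
In this section we prove Theorem \ref{theo.all}(i).

\subsection{Two classical results}
The first one is the magnetic Weyl law of Demailly and Colin de Verdi\`ere \cite{De,CdV}. Let $\psi\in\mathscr C^\infty(\RR^2;\RR)$, let $U$ be a bounded $\mathscr C^2$ open set, and let $\mu>0$. Denote by $n(h)$ the number of min-max values of $\E_\psi/\|\cdot\|_\psi^2$ on $H^1_0(U)$ that do not exceed $\mu h$. Then every limit point of $2\pi h\,n(h)$, as $h\to0$, lies in
\begin{equation}\label{eq.weyl}
\Big[\int_U(\Delta\psi)_+\dd x\,,\ \int_U(\Delta\psi)_+\dd x+C\mu\Big]\,,
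\end{equation}
where $C$ depends only on $\psi$ and $U$. Indeed, with $b=\Delta\psi$, the density in this law is $|b|\,\#\{m\in\NN:(2m+1)|b|-b\leq\mu\}$, or $\mu/2$ where $b=0$. It lies between $b_+$ and $b_++\mu/2$. The case $1/h\in\NN$ of \eqref{eq.weyl} implies the general one, since rounding $1/h$ multiplies the weight by a bounded factor.

The second one is H\"ormander's estimate \cite[Lemma 4.4.1]{Ho}. Let $\psi$ be smooth, with $\Delta\psi\geq\beta>0$ on an open set $W\subset\Omega$, and let $v\in H^1_0(W)$. The orthogonal projection $f$ of $v$ onto the holomorphic functions in $L^2(W,e^{-2\psi/h}\dd x)$ satisfies
\begin{equation}\label{eq.horm}
\|v-f\|^2_{\psi,W}\leq(\beta h)^{-1}\E_\psi(v)\,.
\end{equation}

\subsection{Proof of Theorem \ref{theo.all}(i)}
We write $\psi_s=\phi+u_s$ and use Lemma \ref{lem.obstacle}. In particular, $\int_\Omega(\Delta\psi_s)_+=2\pi\Phi(s)$.
\begin{enumerate}[\rm i.]
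\item Let us show that $\liminf h\ln\lambda_k(h)\geq-2t$. If $\tau=0$, then $t=S$ and $\psi_S$ is superharmonic. Lemma \ref{lem.weight} gives $\lambda_1(h)\geq ch^2e^{-2S/h}$.

If $\tau>0$, take $s>t$, so that $\Phi(s)<\tau$, and take $\delta>0$. By approximating $\psi_s$ in $H^2(\Omega)$, we find $\psi\in\mathscr C^\infty(\RR^2)$ with $|\psi-\psi_s|\leq\delta$ on $\Omega$ and $\int_\Omega(\Delta\psi)_+<2\pi\tau$. By \eqref{eq.weyl}, there is $\mu>0$ such that $\lambda_k[\psi]>\mu h$ for small $h$. Lemma \ref{lem.weight} yields $\lambda_k(h)\geq che^{-2(s+2\delta)/h}$. We let $\delta\to0$ and $s\to t$.

\item For the converse, take $0<s<t$, so that $\Phi(s)>\tau$, and take $0<\delta<s/4$. Let $W=\{u_s>\delta\}$, and let $U$ be a smooth open set with
\[\{u_s=s\}\subset U\subset\{u_s>s-\delta\}\,.\]
The function $\psi_s$ is subharmonic near $\overline W$, and $\int_U\Delta\psi_s=2\pi\Phi(s)$. By mollifying it and adding a small multiple of $|z|^2$, we obtain $\psi\in\mathscr C^\infty(\RR^2)$ and $\beta>0$ such that
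\[|\psi-\psi_s|\leq\delta\ \text{ and }\ \Delta\psi\geq\beta\ \text{ on }W\,,\qquad\int_U\Delta\psi\dd x>2\pi\tau\,.\]
By \eqref{eq.weyl}, for small $h$ there is a $k$-dimensional space of functions $v\in H^1_0(U)$ with $\E_\psi(v)\leq\frac14\beta h\|v\|_\psi^2$. By \eqref{eq.horm}, their projections satisfy
\[\|f\|_{\psi,W}\leq\|v\|_\psi\leq2\|f\|_{\psi,U}\,.\]

\item Let $\chi=\min(1,(u_s/\delta-2)_+)$. It has compact support in $W$ and equals $1$ on $U$. We have $\phi\geq\psi-4\delta$ on the support of $\nabla\chi$, and $\phi\leq\psi-s+2\delta$ on $U$. Thus
\[\E(\chi f)\leq Ce^{8\delta/h}\|v\|^2_\psi\,,\qquad\|\chi f\|^2\geq ce^{(2s-4\delta)/h}\|v\|^2_\psi\,.\]
The functions $\chi f$ form a $k$-dimensional subspace of $H^1_0(\Omega)$, so that $\lambda_k(h)\leq Ce^{(12\delta-2s)/h}$. We let $\delta\to0$ and $s\to t$.\qed
\end{enumerate}

\section{Upper bounds}\label{sec.upper}

In case (II), we use two standard facts on Hardy spaces (see \cite[Chapter 10]{Du}).
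\begin{enumerate}[\rm (H1)]
\item The space $\HH^2(\Omega)$ embeds continuously into $L^2(\Omega)$, and the functions holomorphic near $\overline\Omega$ are dense in it.
\item If the Cauchy integral of $b\in L^2(\partial\Omega)$ vanishes outside $\overline\Omega$, then its restriction to $\Omega$ belongs to $\HH^2(\Omega)$ and has trace $b$.
\end{enumerate}

\subsection{Regular domains}
\begin{proposition}\label{prop.upII}
In case {\rm(II)}, let $0<s'<s$, with $u_s$ admissible, and let $\eps>0$. If $k=k(h)$ is such that $\Lambda_k(h,w_s)\to0$, then, for small $h$,
\[\lambda_k(h)\leq(1+2\eps)\Lambda_k(h,w_s)+Ce^{-2s'/h}\,.\]
\end{proposition}
\begin{proof}
We write $u=u_s$ and $\psi=\phi_h+u$. For $f$ holomorphic near $\overline\Omega$, we let
\[v=(1-e^{-2u/h})f\in H^1_0(\Omega)\,,\qquad G=|f|^2e^{-2\psi/h}\,.\]
A direct computation gives
\begin{equation}\label{eq.Ev}
\E(v)=\int_\Omega4|\nabla u|^2e^{-2u/h}G\dd x\,.
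\end{equation}
\begin{enumerate}[\rm i.]
\item We first estimate the energy. Let $\omega$ be given by Lemma \ref{lem.barrier} with $q=4|\nabla u|^2$. Fix a smooth $\chi\geq0$, equal to $1$ near $\{u\leq s'\}$ and to $0$ near $\{u=s\}$. On $\{u<s\}$, $\psi$ is harmonic, so $G$ is subharmonic there. By Green's formula,
\[0\leq\int_\Omega\chi\omega\,\Delta G\dd x=\int_\Omega G\,\Delta(\chi\omega)\dd x-\int_{\partial\Omega}G\,\dn\omega\dd s\,.\]
On $\{u\leq s'\}$ we have $-\Delta(\chi\omega)\geq4|\nabla u|^2e^{-2u/h}$, and elsewhere $|\Delta(\chi\omega)|\leq C$. On the boundary, $-\dn\omega\leq2h(1+\eps)w_s$. Therefore
\[\begin{split}
\E(v)&\leq2h(1+\eps)N_{w_s}(f)^2+C\int_{\{u>s'\}}G\dd x\\
&\leq2h(1+\eps)N_{w_s}(f)^2+Ce^{-2s'/h}\|f\|^2\,.
\end{split}\]
\item We now estimate the norm. We have $|\nabla u|\geq c$ in a neighborhood of $\partial\Omega$, and $u\geq c$ outside it. With \eqref{eq.Ev}, this gives
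\[\|f-v\|^2=\int_\Omega e^{-2u/h}G\dd x\leq C\E(v)+e^{-c/h}\|f\|^2\,.\]
\item By (H1), there is a $k$-dimensional space of functions $f$, holomorphic near $\overline\Omega$, on which $2hN_{w_s}(f)^2\leq(1+h)\Lambda_k(h,w_s)\|f\|^2$. Uniformly on this space, $\E(v)=o(1)\|f\|^2$ and hence $\|v\|=(1+o(1))\|f\|$. The min-max principle concludes the proof.\qedhere
\end{enumerate}
\end{proof}

\subsection{Arbitrary simply connected domains}
\begin{proposition}\label{prop.upI}
In case {\rm(I)}, let $K$ be as in Theorem \ref{theo.wells}. There is $c>0$ such that, for all $h$ and $k$,
\[\lambda_k(h)\leq(1-e^{-c/h})^{-2}\Lambda_k^K(h)\,.\]
\end{proposition}
\begin{proof}
For $\delta>0$, let $\chi(x)=(e^{-2\delta/h}-e^{2x/h})_+$, and let $X$ be the primitive of $\chi$ that vanishes on $[-\delta,+\infty)$. Let $f\in\HH$. The function $X(\phi)$ belongs to $H^2(\Omega)$ and has compact support, while $M_f$ is harmonic. Thus
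\[0=\int_\Omega M_f\,\Delta\big(X(\phi)\big)\dd x=\int_\Omega M_f\big(\chi'(\phi)|\nabla\phi|^2+\chi(\phi)B\big)\dd x\,.\]
We have $h^2\chi'(x)^2e^{-2x/h}=-2h\chi'(x)$ and $|f|^2\leq M_f$. Hence $v=\chi(\phi)f$ satisfies
\[\E(v)=-2h\int_\Omega|f|^2\chi'(\phi)|\nabla\phi|^2\dd x\leq2h\int_\Omega M_f\chi(\phi)B\dd x\leq2hN(f)^2\,.\]
Moreover, $\|v\|\geq(e^{-2\delta/h}-e^{-c/h})\|f\|_K$ with $c=-2\max_K\phi>0$. We apply the min-max principle and let $\delta\to0$.
\end{proof}

\section{On the Cauchy-Riemann operator with a subharmonic weight}\label{sec.CR}

In this section $\Omega$ is $\mathscr C^2$, $u$ is any admissible function, $w=-\dn u$, and $\eps>0$. We fix $p>2$ and denote by $\mathcal S$ the closure in $\mathscr C(\overline\Omega)$ of the set of subharmonic functions in $W^{2,p}(\Omega)$.

\subsection{An inequality with a sharp boundary term}
\begin{proposition}\label{prop.carleman}
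There exist $C,h_0>0$ such that, for all $h\in(0,h_0)$, $\psi\in\mathcal S$ and $g\in\mathscr C^\infty(\overline\Omega)$,
\begin{multline}\label{eq.carleman}
\int_\Omega|g|^2e^{2(\psi-u)/h}\dd x\\
\leq(1+\eps)\frac h2\int_{\partial\Omega}\frac{|g|^2e^{2\psi/h}}{w}\dd s+Ch\int_\Omega|\db g|^2e^{2\psi/h}\dd x\,.
\end{multline}
\end{proposition}
\begin{proof}
The inequality is stable under uniform limits, so we may assume that $\psi\in W^{2,p}(\Omega)$. Let $\kappa=2\psi/h$ and $G=|g|^2e^\kappa$. By applying $\partial_z$ to $\db G=e^\kappa\overline g\,\db g+g\,\overline{\partial_z(e^\kappa g)}$, we find
\[\Delta G=8\operatorname{Re}\partial_z\big(e^\kappa\overline g\,\db g\big)+4e^\kappa\big(|\partial_zg+g\partial_z\kappa|^2-|\db g|^2\big)+G\Delta\kappa\,.\]
Let $\omega$ be given by Lemma \ref{lem.barrier} with $q=1$. We multiply this identity by $\omega$, discard the two non-negative terms, and integrate by parts. Since $\omega$ vanishes on $\partial\Omega$, we get
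\begin{multline*}
\int_\Omega G\,(-\Delta\omega)\dd x\leq\int_{\partial\Omega}G\,(-\dn\omega)\dd s\\
+4\int_\Omega\big(|\nabla\omega||g||\db g|+\omega|\db g|^2\big)e^\kappa\dd x\,.
\end{multline*}
The left-hand side is at least $\int_\Omega(e^{-2u/h}+c_0h)G\dd x$, and $-\dn\omega\leq(1+\eps)h/(2w)$. Since $\omega+|\nabla\omega|\leq Ch$, the last term is at most
\[c_0h\int_\Omega G\dd x+Ch\int_\Omega|\db g|^2e^\kappa\dd x\,.\]
This proves \eqref{eq.carleman}. The constants come from $\omega$, which does not depend on $\psi$.
\end{proof}

\subsection{Approximation in the Hardy space}
The next statement is the dual form of Proposition \ref{prop.carleman}.
\begin{proposition}\label{prop.approx}
There exist $C,h_0>0$ such that, for all $h\in(0,h_0)$ and $\psi\in\mathcal S$, there is a linear map $H^1_0(\Omega)\ni v\mapsto f\in\HH^2(\Omega)$ satisfying
\begin{enumerate}[\rm (a)]
\item $2h\int_{\partial\Omega}|f|^2e^{-2\psi/h}w\dd s\leq(1+\eps)\E_{\psi-u}(v)$,
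\item $\|v-f\|^2_{\psi-u}\leq Ch^{-1}e^{2\max u/h}\E_{\psi-u}(v)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y=L^2(\partial\Omega)\oplus L^2(\Omega)$ and $Jg=(g|_{\partial\Omega},\db g)$. We give $Y$ the weighted Hilbert norm for which $\|Jg\|_Y^2$ is the right-hand side of \eqref{eq.carleman}. By the Cauchy-Schwarz inequality and \eqref{eq.carleman},
\[\Big|\int_\Omega v\,\db g\dd x\Big|^2=\Big|\int_\Omega g\,\db v\dd x\Big|^2\leq\frac{\E_{\psi-u}(v)}{4h^2}\|Jg\|_Y^2\,.\]
We extend the functional $Jg\mapsto\int_\Omega v\,\db g$ by continuity to the closure of the range of $J$, and by $0$ on its orthogonal complement. The Riesz theorem provides $(b,R)\in Y$, depending linearly on $v$, such that
\[\int_\Omega v\,\db g\dd x=\frac1{2i}\int_{\partial\Omega}bg\dd z+\int_\Omega R\,\db g\dd x\quad\text{for all }g\in\mathscr C^\infty(\overline\Omega)\,.\]
The bound on the norm of the functional reads
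\begin{equation}\label{eq.dual}
\frac1{2h(1+\eps)}\int_{\partial\Omega}|b|^2e^{-2\psi/h}w\dd s+\frac1{Ch}\|R\|_\psi^2\leq\frac{\E_{\psi-u}(v)}{4h^2}\,.
\end{equation}

Let $f=v-R$, so that $2i\int_\Omega f\,\db g\dd x=\int_{\partial\Omega}bg\dd z$. Taking $g\in\mathscr C_0^\infty(\Omega)$ shows that $f$ is holomorphic. Taking $g=(z-\zeta)^{-1}$ with $\zeta\notin\overline\Omega$ shows that the Cauchy integral of $b$ vanishes outside $\overline\Omega$. For $\zeta\in\Omega$, we take $g=(1-\chi)/(z-\zeta)$, where $\chi\in\mathscr C_0^\infty(\Omega)$ equals $1$ near $\zeta$. The Cauchy-Pompeiu formula for $\chi f$ then gives
\[f(\zeta)=\frac1{2\pi i}\int_{\partial\Omega}\frac{b(z)}{z-\zeta}\dd z\,.\]
By (H2), $f$ belongs to $\HH^2(\Omega)$ and has trace $b$. Both estimates now follow from \eqref{eq.dual}, since $\|R\|_{\psi-u}\leq e^{\max u/h}\|R\|_\psi$.
\end{proof}

\section{Lower bounds}\label{sec.lower}
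We denote by $E_h\subset H^1_0(\Omega)$ a $k$-dimensional space on which $\E(v)\leq\lambda_k(h)\|v\|^2$.

\subsection{End of the proof of Theorem \ref{theo.all}}
Assume that $u_t$ is admissible. By Lemma \ref{lem.obstacle}, $s\mapsto u_s$ is continuous in $\mathscr C^1(\overline\Omega)$. Thus $u_s$ is admissible for $s$ close to $t$, and $w_s/w_t\to1$ uniformly as $s\to t$. Since $\Lambda_k(h,w)$ is monotone and homogeneous in $w$,
\begin{equation}\label{eq.cont}
\lim_{s\to t}\ \sup_{h,k}\Big|\frac{\Lambda_k(h,w_s)}{\Lambda_k(h,w_t)}-1\Big|=0\,.
\end{equation}
\begin{enumerate}[\rm i.]
\item Take $s<t$ close to $t$. As $u_s>0$ in $\Omega$, the function $\psi=\phi_h+u_s$ is subharmonic. We apply Proposition \ref{prop.approx} with $u=u_s$. For $v\in E_h$, Theorem \ref{theo.all}(i) gives
\[\|v-f\|^2\leq Ch^{-1}e^{2s/h}\lambda_k(h)\|v\|^2=o(1)\|v\|^2\,.\]
Hence $v\mapsto f$ is injective on $E_h$. Moreover, $2hN_{w_s}(f)^2\leq(1+\eps)\lambda_k(h)\|v\|^2$. We deduce that, for small $h$,
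\begin{equation}\label{eq.low}
\Lambda_k(h,w_s)\leq(1+2\eps)\lambda_k(h)\,.
\end{equation}
\item Take now $t<s'<s$, with $s$ close to $t$. By the first step and \eqref{eq.cont}, $\Lambda_k(h,w_s)\to0$. By Theorem \ref{theo.all}(i), $e^{-2s'/h}=o(\lambda_k(h))$. Proposition \ref{prop.upII} then gives, for small $h$,
\begin{equation}\label{eq.up}
\lambda_k(h)\leq(1+3\eps)\Lambda_k(h,w_s)\,.
\end{equation}
\end{enumerate}
Assertion (ii) follows from \eqref{eq.cont}, \eqref{eq.low} and \eqref{eq.up}.

If (iii) were false, it would fail along a sequence $(h,k)$ with $h\to0$ and $hk\to\tau\in[0,\tau_0]$. By \eqref{eq.cont} and the continuity of $\Phi^{-1}$, this would contradict (ii).\qed

\subsection{Proof of Theorem \ref{theo.wells}(i)}
Let $S'=\sup_{\Omega\setminus K}(-\phi)<S$. In case (II), (H1) gives $\|f\|^2_{\Omega\setminus K}\leq Ce^{2S'/h}N(f)^2$, so that
\[0\leq\Lambda_k(h,\dn\phi)^{-1}-\Lambda_k^K(h)^{-1}\leq Ch^{-1}e^{2S'/h}\,.\]
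It suffices to apply Theorem \ref{theo.all} with $\tau=0$.

In case (I), Proposition \ref{prop.upI} is the upper bound. We prove the lower bound in three steps.
\begin{enumerate}[\rm i.]
\item Let $r<1$ be close to $1$. The domain $\Omega_r=F(D(0,r))$ is smooth. By the maximum principle, its own function $\phi$ has a minimum that tends to $-S$ as $r\to1$. Domain monotonicity and Theorem \ref{theo.all}(i) on $\Omega_r$ give
\begin{equation}\label{eq.rough}
\limsup_{h\to0}h\ln\lambda_k(h)\leq-2S\,.
\end{equation}
\item Let $u^r\in H^1_0(\DD)$ solve $-\Delta u^r=r\check B\one_{D(0,r)}$. It is admissible on $\DD$, and $u^r\leq-r\,\phi\circ F\leq rS$. The functions $w^r=-\dn u^r$ increase to $\check w$ as $r\to1$. The function $\psi=\phi\circ F+u^r$ is subharmonic and continuous on $\overline\DD$. It belongs to $\mathcal S$, being the uniform limit of its dilates $\psi(a\,\cdot)$ as $a\uparrow1$.

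The space $H^1_0$ and the energy are conformally invariant, and $F'$ is bounded on $F^{-1}(K)$. Proposition \ref{prop.approx} on $\DD$ thus provides a linear map $v\mapsto f$, with $f\circ F\in\HH^2(\DD)$, such that
\begin{gather*}
2h\int_\TT|f\circ F|^2w^r\dd s\leq(1+\eps)\E(v)\,,\\
\|v-f\|_K^2\leq Ch^{-1}e^{2rS/h}\E(v)\,.
\end{gather*}
Since $\phi\leq0$, the Poincar\'e inequality in $\Omega$ also gives
\[\|v\|^2_{\Omega\setminus K}\leq e^{2S'/h}\|v\|^2_{L^2(\Omega)}\leq Ch^{-2}e^{2S'/h}\E(v)\,.\]
By \eqref{eq.rough}, it follows that $\|f\|_K=(1+o(1))\|v\|$ uniformly on $E_h$.
\item Let $O_r$ be the outer function with $|O_r|^2=w^r/\check w$ on $\TT$. By dominated convergence, $\ln w^r\to\ln\check w$ in $L^1(\TT)$. Hence $|O_r|\to1$ locally uniformly in $\DD$. The function $\tilde f=(O_r\circ F^{-1})f$ belongs to $\HH$ and satisfies $2hN(\tilde f)^2\leq(1+\eps)\E(v)$. As $v$ runs over $E_h$, these functions form a $k$-dimensional space. Therefore
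\[\limsup_{h\to0}\frac{\Lambda_k^K(h)}{\lambda_k(h)}\leq(1+\eps)\max_{F^{-1}(K)}|O_r|^{-2}\,.\]
We let $\eps\to0$ and $r\to1$.\qed
\end{enumerate}

\section{The first eigenvalues}\label{sec.first}
In this section the index of the eigenvalue is fixed, and the constants may depend on it.

\subsection{Reduction to a matrix: proof of Theorem \ref{theo.wells}(ii)}
Let $P_{i,l}$ be the monic polynomial of degree $l$ that realizes $p_{i,l}=p_{i,l}(h)$. For each $i$, these polynomials are orthogonal for $\|\cdot\|_{D(z_i,r)}$. Their zeros lie in $\overline{D(z_i,r)}$, since projecting a zero onto this disk would decrease the norm (Fej\'er's argument). Testing with $(z-z_i)P_{i,l}$ gives
\begin{equation}\label{eq.ratio}
p_{i,l+1}\leq r^2p_{i,l}\,.
\end{equation}
\begin{enumerate}[\rm i.]
\item For every $\delta>0$, we have $p_{i,l}\geq c_\delta e^{2(S-\delta)/h}$, as we see by integrating over a small disk where $\phi\leq\delta-S$. Besides, $P_{i,l}$ is bounded on $\Omega$ uniformly in $h$. Hence changing $r$ only multiplies $p_{i,l}$ by $1+o(1)$. If $n=1$, the same is true when we replace the disk by $\Omega$.

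\item If the minimum $z_i$ is non-degenerate, then
\begin{equation}\label{eq.pij}
p_{i,l}=\frac{\pi\,l!}{\sqrt{\det\mathsf H_i}}\Big(\frac{\operatorname{tr}\mathsf H_i}{2\det\mathsf H_i}\Big)^lh^{l+1}e^{2S/h-2\eta_h(z_i)}(1+o(1))\,.
\end{equation}
Indeed, set $z=z_i+h^{1/2}y$. By dominated convergence, the moments of the rescaled weight converge to those of $e^{-\mathsf H_i(y,y)}$, whose mass is $\pi/\sqrt{\det\mathsf H_i}$. Let $Z=y_1+iy_2$, and let $\mathbb E$ be the mean for the normalized Gaussian. The function
\[e_a=\exp\big(aZ-a^2\mathbb E(Z^2)/2\big)=\sum_l\frac{a^l}{l!}W_l(Z)\]
generates monic polynomials $W_l$ of degree $l$, and $\mathbb E(e_a\overline{e_b})=\exp(a\overline b\,\mathbb E|Z|^2)$. Thus the $W_l$ are orthogonal, and $\mathbb E|W_l|^2=l!(\mathbb E|Z|^2)^l$. Since $\mathbb E|Z|^2=\frac12\operatorname{tr}(\mathsf H_i^{-1})$, we obtain \eqref{eq.pij}.

\item Let $K=\bigcup_i\overline{D(z_i,r)}$ and $p=p_{1,j}$. In the rest of the proof, $h$ is small depending on $r$, and the constants do not depend on $r$. All the $p_{i,j}$ are comparable to $p$. This is trivial if $n=1$, and it follows from \eqref{eq.pij} otherwise.

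For $f\in\HH$, division by $P_{i,j+1}$ gives
\[f=\sum_{l=0}^jc_{i,l}(f)P_{i,l}+P_{i,j+1}g_i\,,\]
where, with the integral taken over a fixed circle around $z_i$,
\[g_i(z)=\frac1{2\pi i}\oint\frac{f(\zeta)\dd\zeta}{P_{i,j+1}(\zeta)(\zeta-z)}\,.\]
On this circle $|f|\leq CN(f)$, and the coefficients of $P_{i,l}-(z-z_i)^l$ are $\OO(r)$. Consequently, $|g_i|\leq CN(f)$ on $D(z_i,r)$, and
\begin{equation}\label{eq.cil}
c_{i,l}(f)=f^{(l)}(z_i)/l!+\OO(r)N(f)\,.
\end{equation}
The singular values of the restriction map $\HH\to L^2(K,e^{-2\phi_h/h}\dd x)$ are the numbers $(2h/\Lambda_k^K(h))^{1/2}$. By \eqref{eq.ratio}, they differ by $\OO(r\sqrt p)$ from the singular values $\sigma_1\geq\sigma_2\geq\dots$ of
\[\HH\ni f\mapsto\big(\sqrt{p_{i,l}}\,c_{i,l}(f)\big)_{i,l}\in\CC^{n(j+1)}\,.\]

\item Let $\Gamma$ be the Gram matrix of the functionals $c_{i,l}$, and $\Gamma_0$ that of the functionals $f\mapsto f^{(l)}(z_i)/l!$. The quadratic form of $\Gamma_0^{-1}$ is the minimum of $N(f)^2$ for prescribed Taylor coefficients. Since $\HH$ contains the polynomials, $\Gamma_0$ and $\Gamma_0^{-1}$ are bounded uniformly in $h$. By \eqref{eq.cil}, $\Gamma^{-1}=\Gamma_0^{-1}+\OO(r)$.

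For $k\leq n(j+1)$, the $\sigma_k^{-2}$ are the eigenvalues of $D^{-1}\Gamma^{-1}D^{-1}$, where $D=\operatorname{diag}(\sqrt{p_{i,l}})$. By \eqref{eq.ratio}, the entries of this matrix are $\OO(r/p)$ outside the diagonal block $l=j$. The corresponding block of $\Gamma_0^{-1}$ is the matrix of $\mathcal N_j$. Therefore
\[\sigma_{jn+\ell}^{-2}=m_\ell(h)+\OO(r/p)\,,\]
and $m_\ell(h)$ is comparable to $1/p$.
\end{enumerate}
We have shown that $\Lambda^K_{jn+\ell}(h)=2h\,m_\ell(h)(1+\OO(r))$. We apply Theorem \ref{theo.wells}(i), and then let $r\to0$, as the first step allows.\qed

\subsection{Proof of Theorem \ref{theo.first}(i) and (ii)}
We use Theorem \ref{theo.wells}(ii) with $n=1$ and $j=k-1$. The constraint defining $\mathcal N_j(1)$ means that the Taylor series of $O\cdot(f\circ F)$ starts with $O(0)F'(0)^jy^j$. By Parseval's formula, the minimum is attained when there is no further term. Since $O(0)^2=\mathcal G$,
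\begin{equation}\label{eq.szego}
\mathcal N_j(1)=2\pi\mathcal G\rho^{2j}\,.
\end{equation}
This gives (i), and (ii) follows from \eqref{eq.pij}.

By its definition in \cite{BLRS}, $C_{\sup}(k)$ is the quotient of $2\mathcal N_{k-1}(1)$ by the minimum of $\int_{\RR^2}|P|^2e^{-\mathsf H(y,y)}\dd y$ over the monic polynomials of degree $k-1$. These are the two quantities we have just computed, so $C_{\sup}(k)=C_k$.\qed

\subsection{The complete expansion: proof of Theorem \ref{theo.first}(iii)}
The map $F$ is now a smooth diffeomorphism up to the boundary. We work on $\DD$ and write $\phi$ for $\phi\circ F$. The energy keeps its form, and $\|\cdot\|^2$ acquires the smooth factor $|F'|^2$. Let $\mathcal A$ be the space of holomorphic functions on $\DD$ that are smooth on $\overline\DD$. It contains $O$ and $1/O$.

Fix a smooth real function $\chi$, equal to $1$ near $\TT$ and supported in an annulus where $\nabla\phi\neq0$. Fix a large integer $L\geq k$, and let $\mathcal P$ be the space of polynomials of degree less than $L$, with a fixed norm $|\cdot|$. We say that a quantity is \emph{classical} if it has an asymptotic expansion to all orders in non-negative integer powers of $h$.
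\begin{enumerate}[\rm i.]
\item We first reduce the problem to $\mathcal P$. Let $\mathcal C$ be the convolution with $1/(\pi z)$. For $v\in H^1_0(\DD)$,
\[v=\mathcal C(\chi\db v)+\mathcal C((1-\chi)\db v)\,.\]
The second term is $\OO(e^{-c/h})\E(v)^{1/2}$ in $L^2(\DD)$. The first one is $\OO(h^{-1})\E(v)^{1/2}$ in $L^2(\DD)$, and it is holomorphic near $0$. Let $Tv\in\mathcal P$ be its Taylor polynomial at $0$. Since the minimum is unique and non-degenerate,
\[\|v-Tv\|\leq Ch^{L/2-1}e^{S/h}\E(v)^{1/2}\,.\]
We compare the singular values of $T$ with those of the embedding of $(H^1_0(\DD),\E)$ into the weighted $L^2$ space. This gives
\begin{equation}\label{eq.nu}
\lambda_k(h)^{-1/2}=\nu_k^{1/2}+\OO(h^{L/2-1}e^{S/h})\,,
\end{equation}
where $\nu_k$ is the $k$-th largest eigenvalue of $\|P\|^2$ with respect to
\[Q_h(P)=\min\{\E(v):Tv=P\}\,.\]
In the next two steps we show that $T$ is onto, and that $Q_h/h$ is classical with a positive definite first term.

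\item Given $P\in\mathcal P$, we construct $f_j\in\mathcal A$, $g_j\in z^{-L}\mathcal A$, and smooth functions $b_j$ on the annulus. With $b_{-1}=0$, we require
\[2(\db\phi)b_j+\db b_{j-1}=\overline{g_j}\,,\qquad f_j+b_j=0\ \text{ on }\TT\,,\]
together with $f_0=P+\OO(z^L)$ and $f_j=\OO(z^L)$ for $j\geq1$. The first equation defines $b_j$ from $g_j$. Since $2\db\phi=z|O|^2$ on $\TT$, the second one becomes
\[Of_j+\overline{zg_j/O}=\db b_{j-1}/(z\overline O)\quad\text{on }\TT\,.\]
The Fourier coefficients of $Of_j$ of index $0,\dots,L-1$ are prescribed by the condition at the origin. We take those of index at least $L$ from the right-hand side. This determines $f_j$, and then $g_j$, because $\overline{zg_j/O}$ ranges over the smooth functions whose Fourier indices are less than $L$.

For $J\in\NN$, let $g=\sum_{j\leq J}h^jg_j$ and
\[v_P=\sum_{j\leq J}h^j\big(f_j+\chi e^{2\phi/h}b_j\big)\in H^1_0(\DD)\,.\]
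This function depends linearly on $P$. Since $\phi\leq-c$ on the support of $\nabla\chi$,
\[h\db v_P=e^{2\phi/h}(\chi\overline g+R)\,,\qquad\|e^{\phi/h}R\|_{L^2}=\OO(h^{J+1})|P|\,.\]
The function $(1-\chi)\db v_P$ is exponentially small and vanishes near $0$. Hence $Tv_P=P+\OO(e^{-c/h})|P|$, and $T$ is onto.

\item Let $v\in\ker T$. Then $\int\chi z^{-l}\db v\dd x=0$ for $1\leq l\leq L$. The regular part $g^{\rm reg}\in\mathcal A$ of $g$ satisfies $\int g^{\rm reg}\db v\dd x=0$. Thus
\[\int_\DD\chi g\,\db v\dd x=-\int_\DD(1-\chi)g^{\rm reg}\db v\dd x=\OO(e^{-c/h})|P|\E(v)^{1/2}\,.\]
The $\E$-scalar product of $v_P$ and $v$ is $4h\int(\chi g+\overline R)\db v\dd x$, which is therefore $\OO(h^{J+1})|P|\E(v)^{1/2}$. In other words, the $\E$-orthogonal projection of $v_P$ onto $\ker T$ has norm $\OO(h^{J+1})|P|$. It follows that
\[\begin{split}
Q_h(P)&=\E(v_P)+\OO(h^{J+1})|P|^2\\
&=4\int_\DD\chi^2|g|^2e^{2\phi/h}\dd x+\OO(h^{J+1})|P|^2\,.
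\end{split}\]
As $J$ is arbitrary, Laplace's method at the boundary shows that $Q_h/h$ is classical. Its first term is $2\int_\TT|g_0|^2\check w^{-1}\dd s=2\int_\TT|f_0|^2\check w\dd s$, which is positive for $P\neq0$.

\item By Laplace's method at the origin, the form $h^{-1}e^{-2S/h}\|P\|^2$ is classical as well. So $e^{-2S/h}\nu_k$ is the $k$-th largest eigenvalue of a classical Hermitian matrix. Truncate the expansion of this matrix at any order. By Rellich's theorem \cite[Theorem II.6.1]{Ka}, the eigenvalues of the truncated matrix can be labeled so as to be analytic near $h=0$, and their order is then fixed for small $h>0$. Hence $e^{-2S/h}\nu_k$ is classical.
\end{enumerate}
Since $L$ is arbitrary, \eqref{eq.nu} shows that $e^{-2S/h}/\lambda_k(h)$ is classical. By Theorem \ref{theo.first}(ii), its first non-zero term is $h^{k-1}/C_k$. It remains to invert this expansion.\qed

\appendix
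\section{The obstacle problem}
We collect the properties of \eqref{eq.obstacle} used above. The arguments are standard for variational inequalities.

\begin{lemma}\label{lem.obstacle}
In case {\rm(II)}, let $\psi_t=\phi+u_t$.
\begin{enumerate}[\rm (a)]
\item The family $(u_t)$ is bounded in $W^{2,p}(\Omega)$ for every finite $p$. The function $\psi_t$ is subharmonic on $\{u_t>0\}$ and superharmonic on $\{u_t<t\}$, and
\[\Delta\psi_t=B\one_{\{u_t=t\}}+B\one_{\{u_t=0\}}\quad\text{a.e.}\]
In particular, $2\pi\Phi(t)=\int_\Omega(\Delta\psi_t)_+\dd x$.
\item The maps $t\mapsto u_t\in\mathscr C^1(\overline\Omega)$ and $\Phi$ are continuous on $(0,+\infty)$. Moreover, $\Phi$ is a decreasing homeomorphism from $(0,S]$ onto $[0,\Phi_+)$, and it vanishes on $[S,+\infty)$.
\item If $\phi\leq0$, then $u_S=-\phi$. If $B\geq0$, every $u_t$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}[\rm (a)]
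\item Add $\int_\Omega(B_+(u-t)_++B_-u_-)\dd x$ to the functional \eqref{eq.obstacle}. The new functional is strictly convex and coercive on $H^1_0(\Omega;\RR)$, and it does not increase when $u$ is truncated between $0$ and $t$. Its minimizer is thus $u_t$. The terms of order zero are Lipschitz in $u$, so $|\int\nabla u_t\cdot\nabla\zeta|\leq C\|\zeta\|_{L^1}$ for every test function $\zeta$. Hence $|\Delta u_t|\leq C$, and elliptic regularity applies.

One-sided variations in \eqref{eq.obstacle} give the signs of $\Delta\psi_t$. The formula follows because $\Delta u_t=0$ almost everywhere on each level set of $u_t$.

\item For $s<t$, (a) gives
\begin{equation}\label{eq.mono}
\begin{split}
\|\nabla(u_t-u_s)\|^2_{L^2}&=\int_\Omega(u_t-u_s)(\Delta\psi_s-\Delta\psi_t)\dd x\\
&\leq2\pi(t-s)(\Phi(s)-\Phi(t))\,.
\end{split}
\end{equation}
Thus $\Phi$ is non-increasing. As $0\leq\Phi\leq\Phi_+$, the map $t\mapsto u_t$ is continuous in $H^1$, and then in $\mathscr C^1(\overline\Omega)$ by compactness. The identity
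\[2\pi t\Phi(t)=\int_\Omega u_t\Delta\psi_t\dd x=\int_\Omega(Bu_t-|\nabla u_t|^2)\dd x\]
shows that $\Phi$ is continuous. As $t\to0$, $\Delta\psi_t$ converges to $B$ weakly in $L^2$. By lower semicontinuity, $\Phi(t)\to\Phi_+$.

For $t\geq S$ we have $u_t=u_\infty$. Hence $\Phi$ vanishes on $(S,+\infty)$, so that $S>0$ and $\Phi(S)=0$. Conversely, if $\Phi(s)=0$, then \eqref{eq.mono} gives $u_s=u_\infty$, and so $s\geq S$. Finally, if $s<t$ and $\Phi(s)=\Phi(t)$, then $u_t=u_s<t$, and this common value is $0$.

\item The minimizer without constraint is $-\phi$, which gives the first assertion. If $B\geq0$, then $-\Delta u_t=B\one_{\{0<u_t<t\}}\geq0$. Moreover $u_t\not\equiv0$, since otherwise (a) would give $B\leq0$. We conclude by the strong maximum principle and Hopf's lemma.\qedhere
\end{enumerate}
\end{proof}

\section{A boundary layer supersolution}
\begin{lemma}\label{lem.barrier}
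Let $\Omega$ be $\mathscr C^2$, let $u$ be admissible, and let $w=-\dn u$. Let $q\in\mathscr C(\overline\Omega;\RR)$ be positive on $\partial\Omega$, and let $\eps>0$. There exist $c_0,C>0$ such that, for small $h$, there is a function $\omega\geq0$ with the following properties. It vanishes on $\partial\Omega$, it belongs to $W^{2,p}(\Omega)$ for every finite $p$, and
\begin{gather*}
-\Delta\omega\geq qe^{-2u/h}+c_0h\,,\qquad\omega+|\nabla\omega|+h|\Delta\omega|\leq Ch\quad\text{in }\Omega\,,\\
-\dn\omega\leq(1+\eps)\frac{hq}{2w}\quad\text{on }\partial\Omega\,.
\end{gather*}
\end{lemma}
\begin{proof}
Choose a positive $a\in\mathscr C^\infty(\RR^2)$ with $q<aw^2<(1+\eps/2)q$ on $\partial\Omega$. Let $\omega_0\in H^1_0(\Omega)$ solve $-\Delta\omega_0=1$, and set
\[\omega=\frac{h^2}4a\,(1-e^{-2u/h})+2c_0h\,\omega_0\,.\]
On $\partial\Omega$, we have $-\dn\omega=\frac h2aw-2c_0h\,\dn\omega_0$. This gives the boundary inequality if $c_0$ is small. In $\Omega$,
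\[-\Delta\omega=\big(a|\nabla u|^2+\OO(h)\big)e^{-2u/h}+2c_0h+\OO(h^2)\,.\]
In a fixed neighborhood of $\partial\Omega$, $a|\nabla u|^2-q$ is bounded below by a positive constant. Outside this neighborhood, $e^{-2u/h}=\OO(h^2)$. The lower bound on $-\Delta\omega$ follows, and the remaining bounds can be read from the two formulas.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLRS}
J.-M. Barbaroux, L.~Le~Treust, N.~Raymond, and E.~Stockmeyer.
\newblock On the semiclassical spectrum of the Dirichlet-Pauli operator.
\newblock {\em J. Eur. Math. Soc.}, 23(10):3279--3321, 2021. arXiv:1810.03344.

\bibitem{BLRS2}
J.-M. Barbaroux, L.~Le~Treust, N.~Raymond, and E.~Stockmeyer.
\newblock The Dirac bag model in strong magnetic fields.
\newblock {\em Pure Appl. Anal.}, 5:643--727, 2023.

\bibitem{BW}
M.~Baur and T.~Weidl.
\newblock Eigenvalues of the magnetic Dirichlet Laplacian with constant magnetic field on disks in the strong field limit.
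\newblock arXiv:2402.01474, 2024.

\bibitem{Be}
B.~Berndtsson.
\newblock Weighted estimates for $\overline\partial$ in domains in $\mathbb C$.
\newblock {\em Duke Math. J.}, 66:239--255, 1992.

\bibitem{CdV}
Y.~Colin~de Verdi\`ere.
\newblock L'asymptotique de Weyl pour les bouteilles magn\'etiques.
\newblock {\em Comm. Math. Phys.}, 105:327--335, 1986.

\bibitem{De}
J.-P. Demailly.
\newblock Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie.
\newblock {\em Ann. Inst. Fourier}, 35(4):189--229, 1985.

\bibitem{Du}
P.~L. Duren.
\newblock {\em Theory of $H^p$ Spaces}.
\newblock Dover Publications, 2000.

\bibitem{EKP}
T.~Ekholm, H.~Kova\v r\'ik, and F.~Portmann.
\newblock Estimates for the lowest eigenvalue of magnetic Laplacians.
\newblock {\em J. Math. Anal. Appl.}, 439(1):330--346, 2016.

\bibitem{HKS}
B.~Helffer, H.~Kova\v r\'ik, and M.~P. Sundqvist.
\newblock On the semi-classical analysis of the ground state energy of the Dirichlet Pauli operator III: Magnetic fields that change sign.
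\newblock arXiv:1710.07022, 2017.

\bibitem{HP17}
B.~Helffer and M.~Persson~Sundqvist.
\newblock On the semi-classical analysis of the ground state energy of the Dirichlet Pauli operator.
\newblock {\em J. Math. Anal. Appl.}, 449(1):138--153, 2017.

\bibitem{HP17b}
B.~Helffer and M.~Persson~Sundqvist.
\newblock On the semi-classical analysis of the groundstate energy of the Dirichlet Pauli operator in non-simply connected domains.
\newblock arXiv:1702.02404, 2017.

\bibitem{HSV}
M.~Hitrik, J.~Sj\"ostrand, and M.~Vogel.
\newblock Weyl laws for exponentially small singular values of the $\overline\partial$ operator.
\newblock arXiv:2505.07292, 2025.

\bibitem{Ho}
L.~H\"ormander.
\newblock {\em An Introduction to Complex Analysis in Several Variables}.
\newblock North-Holland, third edition, 1990.

\bibitem{Ka}
T.~Kato.
\newblock {\em Perturbation Theory for Linear Operators}.
\newblock Springer, second edition, 1976.

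\bibitem{LB}
E.~Lavigne~Bon.
\newblock Semiclassical spectrum of the Dirichlet-Pauli operator on an annulus.
\newblock arXiv:2205.15152, 2022.

\bibitem{LRR}
L.~Le~Treust, N.~Raymond, and J.~Royer.
\newblock Magnetic Dirac operator in strips submitted to strong magnetic fields.
\newblock arXiv:2409.06284, 2024.

\bibitem{PS}
E.~A. Poletsky and M.~I. Stessin.
\newblock Hardy and Bergman spaces on hyperconvex domains and their composition operators.
\newblock {\em Indiana Univ. Math. J.}, 57:2153--2201, 2008.

\end{thebibliography}
\end{document}
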